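\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf The causal character of the Bel-Robinson energy-momentum to all orders in a small sphere}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The second moment of the Bel-Robinson tensor assigns a 4-momentum to a small vacuum sphere of radius $r$. It is known to be future pointing and non-spacelike when one keeps the $r^5$ term and the part of the $r^7$ term built from $(\dot E_{ab},\dot B_{ab})$. We treat the untruncated 4-momentum in the full nonlinear theory. Let $N$ be the order of vanishing of the Weyl spinor at the centre, and $M$ the largest order of vanishing of its contraction with a radially parallel spinor. For finite $N$, the energy of every sufficiently small sphere is positive, with a sharp lower bound. For finite $M$, the 4-momentum is timelike with mass of order $r^{N+M+5}$, unless $M-N$ is even and $N<M\le 2N^2+8N+4$. For each of these exceptional pairs we construct an analytic vacuum spacetime in which it is spacelike for all small $r$. The same classification holds for M{\o}ller's quasi-local energy-momentum in the normal frame. We also give the complete $r^7$ term.
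\end{abstract}

\section{Introduction}

The Bel-Robinson tensor \cite{Bel,Senovilla} governs the gravitational energy-momentum of a small vacuum sphere. It appears at order $r^5$ in the Hawking, Brown-York and Wang-Yau energies \cite{HS,BLY,CWY}; see \cite{WBW} for recent work at this order, and \cite{Sz99} for spinorial expressions through order $r^6$. So and Nester \cite{SN} showed that M{\o}ller's tetrad density in the normal frame begins with a positive multiple of $B_{\alpha\beta\mu\nu}x^\mu x^\nu$. So \cite{So} then integrated this second moment for a time varying quadrupole tide. He obtained the $r^7$ terms quadratic in $(\dot E_{ab},\dot B_{ab})$, and noted that the truncated 4-momentum is future pointing and non-spacelike.

These truncations leave the causal character of the actual 4-momentum open in two situations. If the curvature vanishes at the centre, the $r^5$ term is zero. If the curvature is of the radiative type N, the $r^5$ term is null, and an arbitrarily small correction could move it out of the light cone. Here we treat both situations to all orders. The answer depends on the order of vanishing $N$ of the curvature, and on a second integer $M\ge N$ which measures how closely the curvature imitates that of a pp-wave. For finite $N$ and $M$, the energy of a small sphere is always positive. The 4-momentum is timelike except possibly when
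\begin{equation}
M-N\ \mbox{is even},\qquad N<M\le 2N^2+8N+4, \label{exc}
\end{equation}
and every pair in (\ref{exc}) admits an exact vacuum solution with spacelike 4-momentum. At a point of non-zero curvature the exceptions are $M=2$ and $M=4$. A link between zero mass and pp-waves was found by Szabados \cite{Sz94} for the Dougan-Mason construction \cite{DM}. That construction uses different boundary spinors, and its positivity theorem does not apply to the quantities considered here.

\section{Technical background}

We use the conventions of \cite{MTW} with $G=c=1$. Greek indices run over spacetime and lower case Latin indices over space. The metric is smooth and Ricci flat near a point $p$. Fix an orthonormal frame at $p$, let $(t,x^a)$ be its Riemann normal coordinates, and extend the frame and its spin frame by parallel transport along the geodesics from $p$. Components refer to this normal frame. Put $\rho^2=x^ax^a$ and $V_r=\{t=0,\ \rho<r\}$. The energy-momentum of \cite{So}, without truncation, is
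\begin{equation}
P^\mu(r)=\frac1{16\pi}\int_{V_r}B^{\mu0mn}x^mx^n\,d^3x. \label{P}
\end{equation}
(The momentum in \cite{So} has the time index lowered, so it is $-P^i$.)

Let $E_{ab}=R_{0a0b}$, $B_{ab}=\frac12\epsilon_{acd}R_{cdb0}$ and $Q_{ab}=E_{ab}+iB_{ab}$. Identify $\mathbb C^3$ isometrically with the symmetric part of $\mathbb C^2\otimes\mathbb C^2$ in the usual way. Then $Q$ becomes the totally symmetric Weyl spinor $\Psi^{ABCD}$, normalized by $|\Psi|^2=E_{ab}^2+B_{ab}^2$. With $\sigma^\mu=(1,\sigma_a)$, where $\sigma_a$ are the Pauli matrices, the Bel-Robinson tensor is \cite{PR}
\begin{equation}
B^{\alpha\beta\mu\nu}=\langle\Psi,\ \sigma^\alpha\otimes\sigma^\beta\otimes\sigma^\mu\otimes\sigma^\nu\,\Psi\rangle. \label{BR}
\end{equation}
It is symmetric, trace free and divergence free. Projected to $\mathbb C^3$, the operator $\sigma_i\otimes1$ is the matrix $(s_i)_{ab}=-i\epsilon_{iab}$, and $(x\cdot\sigma)\otimes(x\cdot\sigma)$ is $\rho^2\delta_{ab}-2x_ax_b$.

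The Bianchi identity is $\sigma^\mu\nabla_\mu\Psi=0$, with $\sigma^\mu$ acting on the first index. Equivalently,
\begin{equation}
\nabla_aQ_{ab}=0,\qquad \epsilon_{acd}\nabla_cQ_{db}=i\nabla_0Q_{ab}. \label{bianchi}
\end{equation}
The Ricci identity is
\begin{equation}
[\nabla_c,\nabla_d]=\epsilon_{cde}\Omega_e,\qquad [\nabla_0,\nabla_e]=-i\Omega_e, \label{ricci}
\end{equation}
where $\Omega_e$ acts as $-\frac i2Q_{ef}\sigma_f$ on each spinor index and as $-iQ_{ef}s_f$ on each $\mathbb C^3$ index.

Let $\lambda\ne0$ be a spinor with constant components, and $k^\mu=\lambda^\dagger\sigma^\mu\lambda$ its future null vector. Define
\begin{equation}
\phi_\lambda^{ABC}=\sqrt2\,\Psi^{ABCD}\epsilon_{DE}\lambda^E,\qquad v_e=Q_{ef}\sigma_f\lambda. \label{phi}
\end{equation}
The Fierz identity $-k_\mu\psi^\dagger\sigma^\mu\psi=2|\psi^D\epsilon_{DE}\lambda^E|^2$ and the product rule for Pauli matrices give
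\begin{eqnarray}
-k_\mu B^{\mu000}&=&|\phi_\lambda|^2\ =\ |v|^2, \label{F1}\\
-k_\mu B^{\mu0mn}x^mx^n&=&\langle\phi_\lambda,X\phi_\lambda\rangle\ =\ \rho^2|v|^2-2|x\cdot v|^2, \label{F2}
\end{eqnarray}
where $X=(x\cdot\sigma)\otimes(x\cdot\sigma)\otimes1$. Let $n(\lambda)$ be the order of vanishing of $\phi_\lambda$ at $p$, as a function on spacetime, and set
\begin{equation}
N=\min_\lambda n(\lambda),\qquad M=\max_\lambda n(\lambda).
\end{equation}
Thus $N$ is the order of vanishing of the curvature, and we assume that it is finite. The spinors with $n(\lambda)>N$ span at most a line, so $n(\lambda)$ takes only the values $N$ and $M\le\infty$. Neither depends on the frame at $p$. For Petrov types I, II, D and III we have $N=M=0$, while type N means $N=0<M$.

The connection of the normal frame is in the Fock-Schwinger gauge. If $\mathcal F_{\nu\mu}$ are the coordinate components of the spinor curvature 2-form (\ref{ricci}), then
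\begin{equation}
\nabla_{\partial_\mu}\lambda=\int_0^1 s\,x^\nu\mathcal F_{\nu\mu}(sx)\,\lambda\,ds. \label{FS}
\end{equation}

We shall use the flat equation $\sigma^\mu\partial_\mu\phi=0$ for a symmetric spinor $\phi^{ABC}$. Let $\phi_0,\ldots,\phi_3$ be its Newman-Penrose components in the unit eigenbasis of $x\cdot\sigma/\rho$, with spin weights $\frac32,\frac12,-\frac12,-\frac32$. With a suitable overall sign of $\eth$, the equation reads \cite{NP,PR}
\begin{equation}
\begin{array}{ll}
(\rho\partial_t+\rho\partial_\rho+4-l)\,\phi_l=\bar\eth\phi_{l-1},&l=1,2,3,\\[2pt]
(\rho\partial_t-\rho\partial_\rho-1-l)\,\phi_l=\eth\phi_{l+1},&l=0,1,2.
\end{array}\label{NPeq}
\end{equation}
The adjoint of $\eth$ is $-\bar\eth$. On harmonics of spin weight $s$ and angular momentum $j\ge|s|$,
\begin{equation}
-\bar\eth\eth=(j-s)(j+s+1),\qquad -\eth\bar\eth=(j+s)(j-s+1). \label{eth}
\end{equation}

Finally, we need to pass from approximate to exact vacuum metrics. This is known to be possible (compare \cite{Gasqui}), and we include a proof of the form we use.

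\begin{lemma}\label{CK}
If $g_1$ is an analytic Lorentzian metric with ${\rm Ric}(g_1)=O(|x|^{M+1})$, then near $x=0$ there is an analytic vacuum metric $g=g_1+O(|x|^{M+3})$.
\end{lemma}

\noindent{\it Proof.} Consider an analytic system $\partial_z^{n_i}u_i=F_i$, where $F_i$ contains derivatives of $u_j$ of order at most $n_j$, and of order less than $n_j$ in $z$. Suppose that analytic functions $\tilde u_i$ solve it up to $O(|x|^{M+1})$. The Cauchy-Kovalevskaya solution with the same data then satisfies $u_i-\tilde u_i=O(|x|^{M+1+n_i})$. Indeed, the differences obey a linear system of the same type with zero data and source $O(|x|^{M+1})$. Their Taylor coefficients of degree at most $M+n_i$ therefore vanish, by induction on the power of $z$ minus $n_i$.

Write $g_1=-dt^2+\gamma_1(t)$ in Gaussian coordinates. At $t=0$ take the metric $\varphi^4\gamma_1$, and alter only the components $\pi^{3b}$ of $\pi^{ab}=K^{ab}-K\gamma^{ab}$. The four constraints form a system of the above type for $\partial_3^2\varphi$ and $\partial_3\pi^{3b}$. We obtain exact data with $\delta\gamma=O(|x|^{M+3})$ and $\delta\dot\gamma=O(|x|^{M+2})$. Now solve $R_{ab}=0$ for $\partial_t^2\gamma_{ab}$, using the approximate solution $\gamma_1+\delta\gamma+t\,\delta\dot\gamma$. The contracted Bianchi identity propagates the constraints, so the result is a vacuum metric. \hfill$\square$

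\section{The energy-momentum to all orders}

\subsection{The complete seventh order term}

We begin with the order considered in \cite{So}. Write $\dot Q=\nabla_0Q$, $\ddot Q=\nabla_0\nabla_0Q$ and $Q_{abc}=\nabla_{(a}Q_{bc)}$, all at $p$. For symmetric matrices $U,V$ put
\[
W^0(U,V)={\rm Re}\,\bar U_{ab}V_{ab},\qquad W^i(U,V)={\rm Im}\,\epsilon_{iab}\bar U_{ac}V_{bc},
\]
so that $B^{\mu000}=W^\mu(Q,Q)=(E_{ab}^2+B_{ab}^2,\ 2\epsilon_{iab}E_{ac}B_{bc})$. In the normal frame, Taylor coefficients are symmetrized covariant derivatives. Odd terms integrate to zero, and hence
\begin{equation}
P^\mu=\frac{r^5}{60}B^{\mu000}+\frac{r^7}{840}\left(\nabla_c\nabla_cB^{\mu000}+2\nabla_m\nabla_nB^{\mu0mn}\right)+O(r^9). \label{taylor}
\end{equation}
Define
\[
Z_{ab}=\epsilon_{acd}(\Omega_cQ)_{db}=(Q^2)_{ab}+\epsilon_{acd}\epsilon_{bfg}Q_{cf}Q_{dg}=3(Q^2)_{ab}-\delta_{ab}\,{\rm tr}\,Q^2 .
\]
The curl of the second equation in (\ref{bianchi}), together with (\ref{ricci}), gives $Z-\nabla_c\nabla_cQ=-\ddot Q-Z$. Since $B^{\alpha\beta\mu\nu}$ is divergence free,
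\[
\nabla_m\nabla_nB^{\mu0mn}=\nabla_0\nabla_0B^{\mu000}+[\nabla_0,\nabla_m]B^{\mu00m}.
\]
The commutator equals $2W^\mu(Q,Z)$, because $s_m(-i\Omega_mQ)=Z$. The bracket in (\ref{taylor}) is therefore
\begin{equation}
2W^\mu(\nabla_cQ,\nabla_cQ)+4W^\mu(\dot Q,\dot Q)+6W^\mu(Q,\ddot Q+4Q^2). \label{bracket}
\end{equation}
By (\ref{bianchi}), $Q_{abc}$ is trace free and $\nabla_cQ_{ab}=Q_{abc}+\frac i3(\epsilon_{cad}\dot Q_{db}+\epsilon_{cbd}\dot Q_{da})$. Contracting,
\begin{eqnarray*}
W^0(\nabla_cQ,\nabla_cQ)&=&\bar Q_{abc}Q_{abc}+\tfrac23W^0(\dot Q,\dot Q),\\
W^i(\nabla_cQ,\nabla_cQ)&=&{\rm Im}\,\epsilon_{iab}\bar Q_{acd}Q_{bcd}+\tfrac59W^i(\dot Q,\dot Q)-\tfrac23{\rm Re}\,\bar Q_{iab}\dot Q_{ab}.
\end{eqnarray*}
Substitution in (\ref{bracket}) gives the following result.

\begin{theorem}\label{T7}
In any vacuum spacetime, $P^\mu=\frac1{60}B^{\mu000}r^5+P_7^\mu\, r^7+O(r^9)$, where
\begin{eqnarray*}
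P_7^0&=&\frac2{315}(\dot E_{ab}^2+\dot B_{ab}^2)+\frac1{420}\bar Q_{abc}Q_{abc}+\frac1{140}W^0(Q,\ddot Q+4Q^2),\\
P_7^i&=&\frac{23}{1890}\epsilon_{iab}\dot E_{ac}\dot B_{bc}+\frac1{420}{\rm Im}\,\epsilon_{iab}\bar Q_{acd}Q_{bcd}-\frac1{630}{\rm Re}\,\bar Q_{iab}\dot Q_{ab}\\
&&{}+\frac1{140}W^i(Q,\ddot Q+4Q^2).
\end{eqnarray*}
\end{theorem}

The first term of each expression is the one found in \cite{So}, where $23/1890$ is written as $(4-\frac16)/315$. The others have the same order in $r$, and the last one has no fixed sign. So the causal property cannot be established term by term.

\subsection{The energy}

Suppose that $\phi_\lambda=O(|x|^n)$, and let $\phi$ be its Taylor term of degree $n$. By (\ref{ricci}), (\ref{phi}) and (\ref{F1}) we have $\mathcal F_{\nu\mu}\lambda=O(|x|^n)$, so (\ref{FS}) gives $\nabla\lambda=O(|x|^{n+1})$. The Bianchi identity then yields $\sigma^\mu\nabla_\mu\phi_\lambda=O(|x|^{n+1})$. Its part of degree $n-1$ is
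\[
\sigma^\mu\partial_\mu\phi=0 .
\]
Thus the leading term of $\phi_\lambda$ solves the flat equation, even if the curvature has non-zero terms of lower degree. If $\phi\neq0$, its restriction to $t=0$ is non-zero, since the equation determines the time derivatives.

Put $f=(\phi_1,\phi_2)$ and $w=(\phi_0,\phi_3)$. Each of $\phi_1,\phi_2$ occurs three times in $\phi^{ABC}$, and $X/\rho^2$ takes the values $1,-1,-1$ on these three entries. Hence
\begin{equation}
|\phi|^2=|w|^2+3|f|^2,\qquad \langle\phi,X\phi\rangle=\rho^2\left(|w|^2-|f|^2\right). \label{wf}
\end{equation}
The density is indefinite, but $w$ and $f$ are related. Eliminating $\partial_t$ from (\ref{NPeq}) for $l=1,2$ gives the constraint
\begin{equation}
Tw=(2\rho\partial_\rho+5-\mathcal D)f, \label{con}
\end{equation}
where $Tw=(\bar\eth\phi_0,-\eth\phi_3)$ and $\mathcal Df=(-\eth\phi_2,\bar\eth\phi_1)$. Both operators preserve $j$, and $\mathcal D$ is self-adjoint. By (\ref{eth}), the eigenvalues of $\mathcal D$ are $\kappa=\pm(j+\frac12)$, and $T^*T=\kappa^2-1$ on harmonics with $j\ge\frac32$.

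Restrict to the unit sphere in $t=0$ and expand $f=\sum f_\kappa$ in eigenspaces of $\mathcal D$. Then $Tw=\sum(2n+5-\kappa)f_\kappa$. Since $w$ has no $j=\frac12$ part, $f_{\pm1}=0$. A polynomial of degree $n$ with values in the spin $\frac32$ representation has $j\le n+\frac32$. Consequently
\begin{equation}
f_\kappa=0\quad\mbox{unless}\quad 2\le|\kappa|\le n+2. \label{range}
\end{equation}
For two homogeneous solutions $\phi,\phi'$ of degrees $n,n'$, the $L^2$ products on the sphere satisfy
\begin{equation}
(w,w')=\sum_{|\kappa|\ge2}\frac{(2n+5-\kappa)(2n'+5-\kappa)}{\kappa^2-1}\,(f_\kappa,f'_\kappa). \label{ww}
\end{equation}
Take $\phi'=\phi$. In the range (\ref{range}) the numerator is at least $(n+3)^2$ and the denominator is at most $(n+1)(n+3)$. So $(n+1)\|w\|^2\ge(n+3)\|f\|^2$. In terms of
\[
q(\phi,\phi')=\int_{V_1}\langle\phi,X\phi'\rangle\,d^3x,
\]
and by (\ref{wf}), this says that
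\begin{equation}
q(\phi,\phi)\ge\frac1{2n+3}\int_{V_1}\rho^2|\phi|^2\,d^3x, \label{sharp}
\end{equation}
with equality exactly when $f=f_{n+2}$.

Equality does occur. Let $o=(1,0)$, $\zeta=x^1+ix^2$ and
\begin{equation}
\Phi_n=\zeta^n\,o\otimes o\otimes o .\label{Phi}
\end{equation}
This is a solution, and $\langle\Phi_n,X\Phi_n\rangle=\rho^2\cos^2\theta\,|\Phi_n|^2$. The mean of $\cos^2\theta$ on the sphere with weight $\sin^{2n}\theta$ is $1/(2n+3)$. Hence $\Phi_n$ gives equality, and so it contains only the mode $\kappa=n+2$.

It arises from the vacuum pp-wave
\begin{equation}
g_0=\eta+{\rm Re}(\zeta^{n+2})\,(dt-dx^3)^2. \label{pp}
\end{equation}
Here $o$ extends to a parallel spinor, so in the normal frame $\Psi$ is a function times $o^{\otimes4}$. The leading term of this function has degree $n$ and depends only on $x^1,x^2$. The flat equation forces it to be a non-zero multiple of $\zeta^n$.

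A vector $p^\mu$ lies in the closed future cone exactly when $-k_\mu p^\mu\ge0$ for every future null $k$. Applying (\ref{sharp}) with $n=N$ to every $\lambda$, and using (\ref{F1}) and (\ref{F2}), we obtain our second result.

\begin{theorem}\label{TE}
Let $N<\infty$. Then $P^\mu(r)=p^\mu r^{2N+5}+O(r^{2N+6})$. The limit
\[
b^\mu=\lim_{r\to0}\frac{1}{16\pi r^{2N+5}}\int_{V_r}B^{\mu000}\rho^2\,d^3x
\]
is a non-zero future causal vector, and $p^\mu-b^\mu/(2N+3)$ lies in the closed future cone. In particular $P^0(r)>0$ for all small $r>0$. For every $N$ the constant is optimal, since the metric (\ref{pp}) with $n=N$ has $p^\mu=b^\mu/(2N+3)$.
\end{theorem}

\subsection{The mass}

If $p^\mu$ is null, Theorem \ref{TE} does not decide the causal character of $P^\mu(r)$. For this we use the Hermitian matrix $H=P^0-P^i\sigma_i$, whose determinant is the squared mass $-P_\mu P^\mu$.

Let $M<\infty$. Choose orthonormal spinors $\lambda_1,\lambda_2$ of orders $n_1=N$ and $n_2=M$. Let $\phi^{(I)}$, $I=1,2$, be the leading term of $\phi_{\lambda_I}$, and $q_{IJ}=q(\phi^{(I)},\phi^{(J)})$. Polarizing (\ref{F2}) gives
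\begin{equation}
16\pi\,\lambda_I^\dagger H\lambda_J=r^{n_I+n_J+5}\left(q_{IJ}+O(r)\right). \label{HIJ}
\end{equation}
The two products in the determinant have the same order, so
\begin{equation}
-P_\mu P^\mu=\frac{r^{2(N+M+5)}}{(16\pi)^2}\left(\Delta+O(r)\right),\qquad \Delta=q_{11}q_{22}-|q_{12}|^2. \label{mass}
\end{equation}

By (\ref{sharp}), $q_{11}$ and $q_{22}$ are positive. If $M=N$, every non-trivial combination of $\phi^{(1)}$ and $\phi^{(2)}$ is a non-zero solution of degree $N$, so (\ref{sharp}) gives $\Delta>0$. If $M-N$ is odd, then $q_{12}=0$ by parity, and again $\Delta>0$.

For general $M>N$, put
\[
a_I=2n_I+5,\qquad G_{IJ}=\frac{a_Ia_J+1}{a_I+a_J},\qquad G=G_{12}.
\]
The radial integral in $q_{IJ}$ equals $2/(a_I+a_J)$. From (\ref{wf}) and (\ref{ww}),
\begin{equation}
q_{IJ}=\sum_{|\kappa|\ge2}\frac{2\,(G_{IJ}-\kappa)}{\kappa^2-1}\,(f^{(I)}_\kappa,f^{(J)}_\kappa). \label{modes}
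\end{equation}
Direct substitution shows that
\[
G_{11}G_{22}-G^2=\frac{(a_1-a_2)^2}{4a_1a_2}(G^2+1),\qquad G_{11}+G_{22}-2G=\frac{(a_1-a_2)^2}{2a_1a_2}\,G.
\]
The matrix with entries $G_{IJ}-\kappa$ therefore has determinant
\begin{equation}
d_\kappa=\frac{(M-N)^2}{a_1a_2}\left(G^2-2\kappa G+1\right). \label{dk}
\end{equation}
This decreases with $\kappa$. Among the modes that $\phi^{(1)}$ can contain, it is smallest at $\kappa=L$, where $L=N+2$.

Since $G>1$, the sign of $d_L$ is that of $G-L-\sqrt{L^2-1}$. Now
\[
G=2L+1-\frac{2L(L+1)}{L+M+3},\qquad
L+1-\sqrt{L^2-1}=\frac{2(L+1)}{L+1+\sqrt{L^2-1}} .
\]
It follows that $d_L$ has the sign of $M+3-L^2-L\sqrt{L^2-1}$. The number $L\sqrt{L^2-1}$ lies strictly between the consecutive integers $L^2-1$ and $L^2$. Hence
\begin{equation}
d_L>0\quad\mbox{if }M>2N^2+8N+4,\qquad d_L<0\quad\mbox{if }N<M\le2N^2+8N+4. \label{thr}
\end{equation}

Suppose that $M>2N^2+8N+4$, and note that $G_{II}>n_I+\frac52$. For $|\kappa|\le L$ the matrix with entries $G_{IJ}-\kappa$ has positive diagonal and positive determinant, so it is positive definite. For $L<|\kappa|\le M+2$ only $f^{(2)}_\kappa$ occurs, and its coefficient $G_{22}-\kappa$ is positive. Neither $f^{(1)}$ nor $f^{(2)}$ vanishes, by (\ref{ww}). So (\ref{modes}) is a positive definite matrix and $\Delta>0$.

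If $M=\infty$ and the metric is analytic, then $\phi_{\lambda_2}=0$ near $p$. By (\ref{FS}) the spinor $\lambda_2$ is parallel, and by (\ref{F2}) polarized, $H\lambda_2=0$. We have proved the main result.

\begin{theorem}\label{TM}
Let $N\le M<\infty$, and suppose that $(N,M)$ does not satisfy (\ref{exc}). Then, for every observer at $p$ and all sufficiently small $r>0$, the vector $P^\mu(r)$ is future pointing and timelike. Its mass is
\[
\frac{\sqrt\Delta}{16\pi}\,r^{N+M+5}\,(1+O(r)),\qquad \Delta>0 .
\]
If $N<M=\infty$ and the metric is analytic, the spacetime is a pp-wave near $p$, and $P^\mu(r)$ is future pointing and null for all small $r>0$.
\end{theorem}

The time varying quadrupole tide of \cite{So} has $\dot Q\ne0$ and $Q_{abc}=0$ at $p$. This forces $M\le1$. Indeed, if $M\ge2$, every $\nabla_\mu\Psi(p)$ is a multiple of $\lambda_2^{\otimes4}$, so $\nabla_cQ_{ab}=u_cm_am_b$ for some vectors $u,m$. Then $Q_{abc}=0$ implies $\nabla_cQ_{ab}=0$, and (\ref{bianchi}) gives $\dot Q=0$. For such a tide the untruncated 4-momentum of a small sphere is thus strictly timelike, whatever the higher derivatives of the curvature may be.

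\subsection{The exceptional pairs}

Fix $(N,M)$ satisfying (\ref{exc}). By (\ref{thr}), we need leading terms which both lie in the mode $\kappa=L$ and have the same $f$. The pointwise projection onto the components $w$ is
\[
\Lambda=\frac18\left[\rho^{-2}\left(x\cdot\sigma^{(1)}+x\cdot\sigma^{(2)}+x\cdot\sigma^{(3)}\right)^2-1\right],
\]
where $\sigma^{(l)}$ acts on the $l$th index. On $t=0$ define
\begin{equation}
\chi=\rho^{M-N}\left[1+\frac{2(M-N)}{N+3}\Lambda\right]\Phi_N. \label{chi}
\end{equation}
Because $M-N$ is even and positive, $\chi$ is a homogeneous polynomial of degree $M$. On the unit sphere it has the same $f$ as $\Phi_N$. For $\Phi_N$ we have $Tw=(N+3)f$. For $\chi$ we therefore have $Tw=(2M+5-L)f$, which is the constraint (\ref{con}).

The constraint is the condition for solving (\ref{NPeq}) for the time derivatives. With $D_l=\sigma_a^{(l)}\partial_a$, it says that $D_1\chi$ is symmetric, that is, $D_1\chi=D_2\chi=D_3\chi$. The $D_l$ commute, so the finite series $e^{-tD_1}\chi$ is a symmetric homogeneous solution on spacetime. We call it $\chi$ again. By (\ref{modes}) and (\ref{thr}),
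\begin{equation}
q(\Phi_N,\Phi_N)\,q(\chi,\chi)-|q(\Phi_N,\chi)|^2=\frac{4\,d_L}{(L^2-1)^2}\,\|f\|^4<0. \label{neg}
\end{equation}
For example, when $(N,M)=(0,2)$ the left side is $\left(\frac25\cdot\frac{46}{27}-\frac{36}{49}\right)\|f\|^4=-\frac{352}{6615}\|f\|^4$.

Next we lift $\chi$ to a linearized Weyl spinor $\Psi'$. In the constant basis $o=(1,0)$, $\iota=(0,1)$, let the subscript $[l]$ denote the component with $l$ indices along $\iota$. The flat equation for $\Psi'$ is, for $l=0,\ldots,3$,
\begin{eqnarray*}
(\partial_t+\partial_3)\Psi'_{[l]}+(\partial_1-i\partial_2)\Psi'_{[l+1]}&=&0,\\
(\partial_1+i\partial_2)\Psi'_{[l]}+(\partial_t-\partial_3)\Psi'_{[l+1]}&=&0.
\end{eqnarray*}
Set $\Psi'_{[l+1]}=\chi_{[l]}$. The equations with $l\ge1$ then hold. Those with $l=0$ prescribe the derivatives of $\Psi'_{[0]}$ with respect to $t+x^3$ and $\bar\zeta$. Their compatibility condition is $\Box\chi_{[0]}=0$, which holds, so they have a homogeneous polynomial solution of degree $M$.

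Let $R'_{\mu\alpha\nu\beta}$ be the real Weyl tensor of $\Psi'$. It satisfies the flat Bianchi identities. By the Poincar\'e lemma applied twice, it is the linearized curvature of
\[
h_{\mu\nu}=-\frac{2}{(M+2)(M+3)}R'_{\mu\alpha\nu\beta}x^\alpha x^\beta .
\]
Take $g_0$ from (\ref{pp}) with $n=N$. Since $g_0-\eta=O(|x|^2)$, the curvature of $g_0+h$ is that of $g_0$ plus $R'+O(|x|^{M+1})$. Its Ricci tensor is thus $O(|x|^{M+1})$, and Lemma \ref{CK} gives an analytic vacuum metric $g=g_0+h+O(|x|^{M+3})$.

The Christoffel symbols of $g$ and $g_0$ differ by $O(|x|^{M+1})$. Their normal coordinates and normal frames therefore differ by $O(|x|^{M+2})$, and
\[
\Psi[g]=\Psi[g_0]+\Psi'+O(|x|^{M+1}).
\]
The contraction (\ref{phi}) of $\Psi[g_0]$ with $o$ vanishes identically. Hence $\phi_o$ begins with a non-zero multiple of $\chi$, and $\phi_\iota$ with a non-zero multiple of $\Phi_N$. The orders of $g$ are $(N,M)$, and $\Delta<0$ by (\ref{neg}).

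The same construction works with $\Phi_M$ in place of $\chi$. In that case $q_{12}=0$ by integration over the azimuth, and $\Delta>0$. With (\ref{mass}), this shows that Theorem \ref{TM} is sharp.

\begin{theorem}\label{TX}
For every pair $(N,M)$ satisfying (\ref{exc}), there are an analytic vacuum spacetime, a point with these orders and an observer for which $P^\mu(r)$ is spacelike for all sufficiently small $r>0$. The same pair also occurs with timelike $P^\mu(r)$.
\end{theorem}

\subsection{M{\o}ller's energy-momentum}

Let $\Pi^\mu(r)$ be the integral over $\partial V_r$ of M{\o}ller's tetrad superpotential in the normal frame, with $\mu$ a frame index, as in \cite{SN}. Its contraction with $k_\mu$ is the Nester-Witten integral of the constant spinor $\lambda$. In vacuum the Witten identity gives \cite{Witten,SzRev}
\begin{equation}
-k_\mu\Pi^\mu=\frac1{4\pi}\int_{V_r}\Big(\sum_a|\nabla_a\lambda|^2-|\sigma_a\nabla_a\lambda|^2\Big)dV. \label{witten}
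\end{equation}
Here the triad, the spinor norm and the volume element are those of the hypersurface. They differ from the ones used above by relative terms $O(\rho^2)$.

Let $\lambda$ have order $n$, and let $v$ now denote the leading term of (\ref{phi}). On $t=0$, equations (\ref{ricci}) and (\ref{FS}) give
\[
\nabla_a\lambda=\frac{i}{2(n+2)}(x\times v)_a+O(\rho^{n+2}).
\]
We have $\sigma_ev_e=0$, because $Q$ is symmetric and trace free. Multiplying this by $x\cdot\sigma$ gives $\sigma_a(x\times v)_a=i\,x\cdot v$. For the spinors $\lambda_I,\lambda_J$, the leading term of the polarized integrand in (\ref{witten}) is therefore
\[
\frac{\rho^2\langle v^{(I)},v^{(J)}\rangle-2\langle x\cdot v^{(I)},x\cdot v^{(J)}\rangle}{4(n_I+2)(n_J+2)}
=\frac{\langle\phi^{(I)},X\phi^{(J)}\rangle}{4(n_I+2)(n_J+2)},
\]
where we used (\ref{F2}). So (\ref{HIJ}) holds for $\Pi$ with $q_{IJ}$ divided by $(n_I+2)(n_J+2)$. If $M=\infty$, the entries containing $\lambda_2$ vanish to infinite order, and they vanish exactly when $\lambda_2$ is parallel.

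\begin{theorem}
For $N<\infty$ we have $\Pi^\mu=(N+2)^{-2}p^\mu r^{2N+5}+O(r^{2N+6})$. For $M<\infty$,
\[
-\Pi_\mu\Pi^\mu=\frac{r^{2(N+M+5)}}{[16\pi(N+2)(M+2)]^2}\,(\Delta+O(r)).
\]
The positivity of the energy, and the statements on causal character in Theorems \ref{TM} and \ref{TX}, therefore hold for $\Pi^\mu$ as well.
\end{theorem}

For $N=0$ the leading term is $B^{\mu000}r^5/240$, in agreement with \cite{SN}.

\subsection{Spheres of finite radius}

Consider lastly a linearized vacuum field on Minkowski space, and evaluate (\ref{P}) at each time $t$. Conservation gives $\partial_t^2B^{\mu000}=\partial_m\partial_nB^{\mu0mn}$. As in the classical virial argument, multiply by $\frac18(r^2-\rho^2)^2$ and integrate by parts twice. There are no boundary terms, and
\begin{equation}
16\pi P^\mu=\frac12\int_{\rho<r}(r^2-\rho^2)B^{\mu000}\,d^3x+\frac18\frac{d^2}{dt^2}\int_{\rho<r}(r^2-\rho^2)^2B^{\mu000}\,d^3x .
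\end{equation}
The first integral lies in the closed future cone by (\ref{F1}). Thus, for a periodic tide, the mean of $P^\mu$ over a period lies in that cone at every radius.

Without averaging, the restriction to small $r$ in Theorem \ref{TE} is necessary. Let $e_{ab}\neq0$ be constant, real, symmetric and trace free. Take $B_{ab}=0$ and
\[
E_{ab}=e_{ab}-\frac1{9r^2}\left(11\rho^2e_{ab}-12x_{(a}e_{b)c}x_c+4\delta_{ab}e_{cd}x_cx_d\right).
\]
This is trace free and divergence free, so it is admissible initial data. With $\hat x=x/\rho$, the integrand of $P^0$ is $\rho^2(|E^{TT}|^2-\frac12E_{\hat x\hat x}^2)$, where $E^{TT}$ is the trace free part tangent to the sphere. The angular means of $|e^{TT}|^2$ and $\frac12e_{\hat x\hat x}^2$ are $\frac25e_{ab}^2$ and $\frac1{15}e_{ab}^2$. Hence
\[
P^0=\frac{e_{ab}^2\,r^5}{60}\int_0^1\left[6\left(1-\frac{11s^2}9\right)^2-\left(1-\frac{s^2}3\right)^2\right]s^4\,ds=-\frac{e_{ab}^2\,r^5}{3645}<0 .
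\]

\section{Conclusion}

We have studied the Bel-Robinson energy-momentum of a small vacuum sphere without truncating the curvature or linearizing the field equations. The energy is positive whenever some derivative of the curvature, of any order, is non-zero at the centre. For finite $N$ and $M$, these two orders force the 4-momentum to be timelike exactly when they lie outside the set (\ref{exc}). This includes the time varying quadrupole tide of \cite{So}. Each pair inside the set admits exact vacuum solutions whose arbitrarily small spheres have spacelike 4-momentum. M{\o}ller's expression behaves in the same way, so a leading term proportional to the Bel-Robinson tensor does not guarantee a causal quasi-local energy-momentum for small spheres.

For an exceptional pair, the sign of $\Delta$ in (\ref{mass}) decides the causal character from two Taylor coefficients of the curvature. We have not treated the borderline value $\Delta=0$, or non-analytic metrics with $M=\infty$.

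\end{document}
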